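\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diag}{diag}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
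\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\title[A Berger--Wang formula for difference equations]{A Berger--Wang formula for switched difference equations with applications to delay systems and hyperbolic systems on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study linear difference equations in continuous time whose coefficients switch arbitrarily in a bounded set. When the delays are not commensurate, such an equation is an infinite-dimensional switched system without any compactness. We prove that its maximal Lyapunov exponent is nevertheless the supremum of the exponents of periodic piecewise constant switching signals. We obtain a closed stability criterion, free of limits and of the values of the delays, which contains both the Hale--Silkowski criterion and the Berger--Wang formula. We also show that the exponent is locally H\"older continuous with respect to the coefficients and can be computed with an a priori error bound. The reduction to periodic switching is then extended to equations with distributed delays. As a consequence, it holds for linear retarded and neutral systems with switching coefficients, and for linear hyperbolic systems on networks with in-domain coupling and switching boundary conditions.
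\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Networks of pipes, channels, transmission lines and strings are commonly described by one-dimensional hyperbolic equations coupled at the vertices \cite{BC, DZ}. The coupling often changes with time in a way that is not known in advance, and one then asks whether the network is stable for every switching law \cite{AHB, PGW, CMS}. The method of characteristics turns the simplest of these models into the difference equation
\begin{equation}
\label{Diff}
u(t) = \sum_{j=1}^N A_j(t) u(t - \Lambda_j), \qquad u(t) \in \C^d,
\end{equation}
where the delays $\Lambda_1, \dotsc, \Lambda_N$ are positive and $A = (A_1, \dotsc, A_N)$ is an arbitrary measurable signal with values in a bounded set $\fB$. The object of this paper is the maximal Lyapunov exponent $\lambda(\Lambda, \fB)$, that is, the worst exponential growth rate of the solutions.

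Two special cases are classical. If $\fB = \{B\}$ and the delays are rationally independent, the Hale--Silkowski criterion \cite{AH, HVL} states that $\lambda(\Lambda, \fB) < 0$ if and only if
\begin{equation}
\label{RhoHS}
\rho_{\mathrm{HS}}(B) = \max_{\theta \in [0, 2\pi]^N} \rho\Big(\sum_{j=1}^N e^{i\theta_j} B_j\Big) < 1,
\end{equation}
where $\rho$ is the spectral radius; see \cite{Michiels} for dependent delays. If $N = 1$ and $\Lambda_1 = 1$, then $e^\lambda$ is the joint spectral radius of $\fB$, and the Berger--Wang formula \cite{BW} identifies it with the supremum of $\rho(B^n \dotsm B^1)^{1/n}$ over all finite products. In both cases stability is read from eigenvalues. The Berger--Wang formula says, moreover, that any exponential instability can be produced by periodic switching. It is at the basis of the theory of switched systems and of its algorithms, and it has been extended to several other finite-dimensional classes (see, e.g., \cite{CDHMS}).

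Switching and several delays were treated together by Chitour, Mazanti and Sigalotti \cite{CMS}. They expressed $\lambda(\Lambda, \fB)$ as an upper limit of norms of sums of matrix products, and deduced that its sign depends on the delays only through their rational relations. They also pointed out that no closed formula comparable to \eqref{RhoHS} was available. The other results known to us are sufficient conditions \cite{AHB, PGW, NH, BFLP}, abstract converse Lyapunov theorems \cite{HS}, and a criterion for one given regular periodic signal \cite{BFP}. To our knowledge, it has remained open whether periodic signals determine $\lambda(\Lambda, \fB)$, and whether this number is computable or even continuous with respect to $\fB$.

General operator theory gives no reason to expect positive answers. The Berger--Wang formula fails for pairs of operators on a Hilbert space, weighted shifts being the standard counterexample \cite{Gurvits, RS}. It survives for precompact families up to a correction involving essential norms \cite{ST, Morris}. The evolution operators of \eqref{Diff} are sums of weighted translations, they do not form a precompact family, and their essential norms are equal to their norms.

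We show that the three answers are positive. Our main result (Theorem \ref{TheoBW}) is
\begin{equation}
\label{IntroBW}
\lambda(\Lambda, \fB) = \sup\{\lambda(\Lambda, A) \mid A \colon \R \to \fB \text{ periodic and piecewise constant}\},
\end{equation}
with no assumption on $\Lambda$ or on the bounded set $\fB$. We also obtain a closed criterion (Theorem \ref{TheoClosed} and Corollary \ref{CoroHS}). For rationally independent delays, \eqref{Diff} is exponentially stable under arbitrary switching if and only if
\begin{equation}
\label{IntroClosed}
\varrho(\fB) = \sup_{q \geq 1}\ \sup_{a \colon (\Z/q\Z)^N \to \fB} \rho_{\mathrm{HS}}(\mathbf a) < 1,
\qquad (\mathbf a_j v)(n) = a_j(n) v(n - e_j),
\end{equation}
where the matrices $\mathbf a_j$ act on functions $v \colon (\Z/q\Z)^N \to \C^d$. This is \eqref{RhoHS} when $\fB$ is a singleton, and the Berger--Wang formula when $N = 1$. We next prove a uniform polynomial bound on the transient growth. It implies that $\lambda(\Lambda, \fB)$ is locally H\"older continuous in $\fB$ wherever it is finite, and that a computation over a horizon $T$ yields it with an error $O(\ln T / T)$ (Theorem \ref{TheoQuant}). Finally, we extend \eqref{IntroBW} to equations with distributed delays (Theorem \ref{TheoDistr}), and from there to neutral systems and to hyperbolic systems with in-domain coupling (Theorems \ref{TheoNeutral} and \ref{TheoHyp}).

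The proofs rest on one observation. If the signal is modified at a single instant, the resulting variation of the solution factors through $\C^d$, and its two factors depend on disjoint portions of the signal. These variations therefore form, up to taking convex hulls, a semigroup of $d \times d$ matrices (Lemma \ref{LemmSemigroup}), which carries all the growth due to switching. Once this semigroup is available, we can use the classical combination of Burnside's theorem and traces \cite{RR}. A trace on the algebra of weighted translations then converts eigenvalues of these matrices into Floquet multipliers. For $N = 1$, the estimates of Theorem \ref{TheoQuant} are not new: after the work of Bochi \cite{Bochi}, they were conjectured with optimal exponents in \cite{EW} and proved in \cite{CS}, where an almost extremal norm is the starting point, as it is here.

Some limitations are already present for $N = 1$. The supremum in \eqref{IntroBW} need not be attained \cite{BM}, and the inequality $\lambda \leq 0$ is undecidable \cite{BT}. We do not treat dwell-time constraints, and our quantitative results concern \eqref{Diff} only.

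Section \ref{SecNotations} fixes the notations and recalls two classical results. Section \ref{SecDiff} is devoted to \eqref{Diff}, and Section \ref{SecDistr} to distributed delays. The applications to networks, neutral systems and hyperbolic systems are given in Section \ref{SecAppl}.

\section{Notations and definitions}
\label{SecNotations}

We denote by $\mathcal M_d(\C)$ the algebra of complex $d \times d$ matrices and by $\abs{M}$ the sum of the moduli of the entries of $M$, which is a submultiplicative norm. For a tuple of matrices we set $\abs{B} = \sum_j \abs{B_j}$, and $d_H$ is the corresponding Hausdorff distance. The spectral radius of a matrix or an operator is $\rho(\cdot)$, and the essential norm $\norm{\cdot}_e$ is the distance to the compact operators. The extreme components of a vector $\Lambda$ are $\Lambda_{\min}$ and $\Lambda_{\max}$. The indicator function of a set $E$ and the operator of multiplication by it are both written $\chi_E$. We agree that $\ln 0 = \sup \emptyset = -\infty$. The letters $C$ and $c$ stand for positive constants that may change from line to line.

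A \emph{signal} is a measurable function $\R \to \fB$. A \emph{step function} is a piecewise constant function with locally finitely many discontinuities, and $\Per(\fB)$ is the set of periodic $\fB$-valued step functions.

The next statement is due to Berger and Wang \cite{BW} for matrices, in which case the essential norms vanish, and to Shulman and Turovskii \cite{ST} for operators (see also \cite{Morris}). The left-hand side is the \emph{joint spectral radius} of $\mathcal M$.

\begin{theorem}
\label{TheoST}
Let $\mathcal M$ be a bounded set of matrices or a finite set of bounded operators on a Banach space, and let $\mathcal M^n$ be the set of products of $n$ of its elements. Then
\[
\lim_{n \to \infty} \sup_{M \in \mathcal M^n} \norm{M}^{1/n} = \max\Big\{\lim_{n \to \infty} \sup_{M \in \mathcal M^n} \norm{M}_e^{1/n},\ \sup_{n \geq 1} \sup_{M \in \mathcal M^n} \rho(M)^{1/n}\Big\}.
\]
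\end{theorem}

We use Burnside's theorem \cite{RR} in the following form. For every subalgebra of $\mathcal M_d(\C)$, there is a basis in which its elements $Y$ are block upper triangular and, for each $i$, the diagonal blocks $Y^{(i)}$ form either $\{0\}$ or a full matrix algebra. We call it a \emph{Burnside basis}. If $K = K_{\mathrm{d}} + K_{\mathrm{o}}$ is the decomposition of a block upper triangular $d \times d$ matrix of operators into its block diagonal and off-diagonal parts, and $\id - K_{\mathrm d}$ is invertible, then
\begin{equation}
\label{Triang}
(\id - K)^{-1} = \sum_{n=0}^{d-1} \big((\id - K_{\mathrm d})^{-1} K_{\mathrm o}\big)^n (\id - K_{\mathrm d})^{-1}.
\end{equation}

\section{Difference equations}
\label{SecDiff}

In this section $\Lambda \in (0, +\infty)^N$, the set $\fB \subset \mathcal M_d(\C)^N$ is nonempty and bounded, and $B^0$ is any fixed element of $\fB$. For a solution $u$ of \eqref{Diff}, let $u_t = u(t + \cdot)|_{(-\Lambda_{\max}, 0)}$. The maximal Lyapunov exponent of a class $\mathcal A$ of signals is
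\[
\lambda(\Lambda, \mathcal A) = \limsup_{t \to +\infty}\ \sup_{A \in \mathcal A}\ \sup_{\norm{u_0}_{L^p} = 1} \frac{\ln \norm{u_t}_{L^p}}{t}.
\]
It does not depend on $p \in [1, +\infty]$, and it is negative if and only if \eqref{Diff} is exponentially stable uniformly in $A \in \mathcal A$ \cite[Section 3.3]{CMS}. We take $p = 2$. We write $\lambda(\Lambda, \fB)$ for the class of all signals and $\lambda(\Lambda, A)$ for a single signal.

\subsection{The fundamental matrix}

Let $\Gamma = \Z\Lambda_1 + \dotsb + \Z\Lambda_N$, $\Gamma_+ = \N\Lambda_1 + \dotsb + \N\Lambda_N$, and $\Gamma_+^\ast = \Gamma_+ \setminus \{0\}$. The group $\Gamma$ may be dense in $\R$, but
\begin{equation}
\label{Count}
\#(\Gamma_+ \cap [0, T]) \leq C (1 + T)^N, \qquad \sum_{x \in \Gamma_+} e^{-\eps x} \leq C \eps^{-N} \quad (0 < \eps \leq 1).
\end{equation}

A \emph{kernel} is a map $K \colon \Gamma \times \Gamma \to \mathcal M_d(\C)$ with $K(t, r) = 0$ unless $t - r \in \Gamma_+$. Kernels form an algebra for the product $(KK')(t, r) = \sum_y K(t, y) K'(y, r)$, where the sum is finite. The quantity
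\[
\norm{K} = \sum_{x \in \Gamma_+} \sup_{t \in \Gamma} \abs{K(t, t - x)} \in [0, +\infty]
\]
is submultiplicative. If $K$ is \emph{strictly causal}, i.e., $K(t, t) = 0$ for all $t$, then $\id - K$ has the inverse $\sum_n K^n$, each entry of which is a finite sum. For strictly causal $K$ and $K'$, the Neumann series gives
\begin{equation}
\label{Neumann}
\norm{(\id - K)^{-1}} \leq \beta, \quad \beta \norm{K'} \leq \tfrac12 \quad \implies \quad \norm{(\id - K - K')^{-1}} \leq 2\beta.
\end{equation}

\begin{definition}
A \emph{configuration} is a map $a \colon \Gamma \to \fB$. We set $T_a(t, r) = \sum_{j \colon \Lambda_j = t - r} a_j(t)$ and call $G_a = (\id - T_a)^{-1}$ the \emph{fundamental matrix}. For a constant tuple $B$, the kernels $T_B$ and $G_B$ are defined in the same way. We also set $\gamma(x) = \sup_a \abs{G_a(x, 0)}$.
\end{definition}

Explicitly,
\begin{equation}
\label{Paths}
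G_a(t, r) = \sum a_{j_1}(t)\, a_{j_2}(t - \Lambda_{j_1}) \dotsm a_{j_n}(t - \Lambda_{j_1} - \dotsb - \Lambda_{j_{n-1}}),
\end{equation}
where the sum runs over all words with $\Lambda_{j_1} + \dotsb + \Lambda_{j_n} = t - r$. In particular, $G_a(t, r)$ depends only on the values of $a$ in $(r, t] \cap (r + \Gamma_+)$. Formula \eqref{Paths} also defines $G_A(t, r)$ for a signal $A$ and real $t, r$. These matrices are denoted by $\widehat\Xi$ in \cite{CMS}, where it is proved (Section 3.3.3) that
\begin{equation}
\label{LambdaGamma}
\lambda(\Lambda, \fB) = \limsup_{x \to +\infty,\ x \in \Gamma_+} \frac{\ln \gamma(x)}{x}.
\end{equation}

\begin{remark}
\label{RemkRescale}
Replacing every $B \in \fB$ by $(e^{-s\Lambda_j} B_j)_j$ multiplies $G_a(t, r)$ by $e^{-s(t - r)}$ and subtracts $s$ from all the exponents considered below. We call this operation \emph{rescaling}. It reduces inequalities between exponents to statements about their signs.
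\end{remark}

\subsection{A semigroup of matrices}

\begin{definition}
For $x \in \Gamma_+^\ast$, let $\cY_x$ be the set of the matrices
\[
(T_D G_a)(x, 0) = \sum_{j=1}^N D_j G_a(x - \Lambda_j, 0), \qquad D = \tfrac12(B^+ - B^-),
\]
where $B^+, B^- \in \fB$ and $a$ is a configuration. We set
\[
\lambda_\ast(\Lambda, \fB) = \sup_{x \in \Gamma_+^\ast}\ \sup_{Y \in \cY_x} \frac{\ln \rho(Y)}{x}.
\]
\end{definition}

\begin{lemma}
\label{LemmSemigroup}
For $x, y \in \Gamma_+^\ast$, one has $(\conv \cY_x)(\conv \cY_y) \subset \conv \cY_{x+y}$.
\end{lemma}

\begin{proof}
Let $Y = (T_D G_a)(x, 0)$ and $Y' = (T_{D'} G_{a'})(y, 0)$, with $D' = \frac12(B^+ - B^-)$. Define two configurations by $a^\pm(t) = a'(t)$ for $t < y$, $a^\pm(y) = B^\pm$, and $a^\pm(t) = a(t - y)$ for $t > y$. The only nonzero row of $T_{a^+} - T_{a^-}$ is the row $y$, which equals $2 T_{D'}(y, \cdot)$. The identity $G_{a^+} - G_{a^-} = G_{a^+} (T_{a^+} - T_{a^-}) G_{a^-}$ thus gives
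\[
G_{a^+}(t, 0) - G_{a^-}(t, 0) = 2\, G_{a^+}(t, y)\, (T_{D'} G_{a^-})(y, 0) = 2\, G_a(t - y, 0)\, Y'.
\]
Applying $T_D$ at time $x + y$, we get $Y Y' = \frac12 (Y^+ - Y^-)$, where $Y^\pm = (T_D G_{a^\pm})(x + y, 0) \in \cY_{x+y}$. Since $\cY_{x+y} = -\cY_{x+y}$, the lemma follows.
\end{proof}

To compare an arbitrary configuration with $B^0$, we set
\begin{equation}
\label{KR}
K_a = (T_a - T_{B^0}) G_{B^0}, \qquad R_a = (\id - K_a)^{-1}.
\end{equation}
Since $\id - T_a = (\id - K_a)(\id - T_{B^0})$, we have
\[
G_a = G_{B^0} R_a, \qquad R_a = (\id - T_{B^0}) G_a = \id + (T_a - T_{B^0}) G_a.
\]
Hence both $K_a(t, r)$ and $R_a(t, r)$ belong to $2\cY_{t - r}$ when $t - r \in \Gamma_+^\ast$.

\begin{theorem}
\label{TheoReduction}
One has $\lambda(\Lambda, \fB) = \max\{\lambda(\Lambda, B^0), \lambda_\ast(\Lambda, \fB)\}$.
\end{theorem}

\begin{proof}
If $Y \in \cY_x$, then $Y^n \in \conv \cY_{nx}$, so that $\abs{Y^n} \leq C \max_j \gamma(nx - \Lambda_j)$. By \eqref{LambdaGamma}, this gives $\lambda_\ast \leq \lambda$. By rescaling, it remains to show that $\lambda(\Lambda, \fB) \leq 0$ when $\lambda(\Lambda, B^0)$ and $\lambda_\ast$ are both smaller than some $-\eps < 0$.

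By Lemma \ref{LemmSemigroup}, the linear span of the sets $\cY_x$ is an algebra. Take a Burnside basis for it and consider a nonzero diagonal position $i$. There are finitely many $Y_l \in \cY_{x_l}$ whose blocks $Y_l^{(i)}$ span the full matrix algebra. The $i$-th block of any element of $\cY_z$ has spectral radius at most $e^{-\eps z}$, hence a trace of modulus at most $d e^{-\eps z}$, and the bound on the trace extends to $\conv \cY_z$. For $Y \in \cY_x$, Lemma \ref{LemmSemigroup} then yields $|\tr(Y_l^{(i)} Y^{(i)})| \leq d e^{-\eps x}$ for every $l$. Since the trace form is nondegenerate,
\[
|Y^{(i)}| \leq C e^{-\eps x} \qquad \text{for all } x \in \Gamma_+^\ast \text{ and } Y \in \cY_x.
\]
The kernels $K_a$ and $R_a$ are block triangular, and by \eqref{Count} the diagonal blocks $(\id - K_a^{(i)})^{-1} = R_a^{(i)}$ are bounded in norm uniformly in $a$. So is $K_a$, because $\norm{G_{B^0}} < \infty$. By \eqref{Triang}, $R_a$ and $G_a = G_{B^0} R_a$ are uniformly bounded. Thus $\gamma$ is bounded and $\lambda(\Lambda, \fB) \leq 0$.
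\end{proof}

\subsection{Periodic switching}

If $A$ has period $P$, then $\lambda(\Lambda, A) = P^{-1} \ln \rho(\Phi)$, where $\Phi \colon u_0 \mapsto u_P$ is the monodromy operator. This operator belongs to the following algebra. Given a bounded interval $J$, let $\mathcal W$ be the $\ast$-algebra of operators on $L^2(J, \C^d)$ of the form
\[
(W f)(t) = \sum_{y \in F} W_y(t) f(t - y),
\]
where $F \subset \R$ is finite and the $W_y$ are bounded measurable matrix functions that vanish unless $t, t - y \in J$. We set $\tau(W) = \int_J \tr W_0(t)\, dt$. The next lemma collects standard facts on such operators; the renorming in its proof is taken from \cite{MW}.

\begin{lemma}
\label{LemmTrace}
For $W, W' \in \mathcal W$, one has $\tau(WW') = \tau(W'W)$,
\[
\abs{\tau(W)} \leq d \abs{J} \rho(W), \qquad \text{and} \qquad \norm{W}_e = \norm{W}.
\]
\end{lemma}

\begin{proof}
For every sufficiently fine partition of $J$ into intervals $I$, we have $\tau(W) = \sum_{I, i} \langle W \chi_I e_i, \chi_I e_i \rangle$. Hence $\tau$ is well defined and $\abs{\tau(W)} \leq d \abs{J} \norm{W}$. The formula $\tau(WW') = \sum_y \int \tr (W_y(t) W'_{-y}(t - y))\, dt$ is symmetric in $W$ and $W'$. Thus $\tau$ extends to a bounded trace on the $C^\ast$-algebra $\overline{\mathcal W}$. For $c > \rho(W)$, the operator $H = \sum_{n \geq 0} c^{-2n} (W^\ast)^n W^n$ belongs to $\overline{\mathcal W}$ and satisfies $H \geq \id$ and $W^\ast H W \leq c^2 H$. Therefore $\|H^{1/2} W H^{-1/2}\| \leq c$ and $\abs{\tau(W)} = |\tau(H^{1/2} W H^{-1/2})| \leq d \abs{J} c$.

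By Dirichlet's approximation theorem, there are $\omega_n \to +\infty$ such that $e^{i\omega_n y} \to 1$ for all $y \in F$. For $f \in L^2$, the functions $f_n(t) = e^{i\omega_n t} f(t)$ tend weakly to zero, while $\norm{f_n} = \norm{f}$ and $\norm{W f_n} \to \norm{W f}$. This proves the last assertion.
\end{proof}

We can now prove \eqref{IntroBW}.

\begin{theorem}
\label{TheoBW}
For every $\Lambda \in (0, +\infty)^N$ and every nonempty bounded $\fB \subset \mathcal M_d(\C)^N$,
\[
\lambda(\Lambda, \fB) = \sup_{A \in \Per(\fB)} \lambda(\Lambda, A).
\]
\end{theorem}

\begin{proof}
By rescaling, it suffices to find $A \in \Per(\fB)$ with $\lambda(\Lambda, A) > 0$ when $\lambda(\Lambda, \fB) > 0$. If $A = B^0$ is not suitable, Theorem \ref{TheoReduction} provides $Y = (T_D G_a)(x, 0)$, with $D = \frac12(B^+ - B^-)$, such that $\rho(Y) > 1$. Let $\delta > 0$ be smaller than the distance between any two distinct points of $\Gamma_+ \cap [0, x + \Lambda_{\min}]$; in particular $\delta < \Lambda_{\min}$. Define step functions $A^\pm$ on $[0, x)$ by
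\[
A^\pm(t) =
\begin{cases}
B^\pm & \text{if } t \in [0, \delta), \\
a(y) & \text{if } t \in [y, y + \delta) \text{ with } y \in \Gamma_+ \cap (0, x), \\
B^0 & \text{otherwise},
\end{cases}
\]
and let $\Phi_\pm \colon u_0 \mapsto u_x$ be the corresponding evolution operators.

Half the difference of the two solutions issued from $u_0$ vanishes for $t < 0$, equals $(E u_0)(t) = \sum_j D_j u_0(t - \Lambda_j)$ on $[0, \delta)$, and solves the common equation on $[\delta, x)$. Hence $\frac12(\Phi_+ - \Phi_-) = F E$, where, for $f \in L^2(0, \delta)$,
\[
(F f)(\theta) = \sum_{r \in [0, \delta)} G_{A^+}(x + \theta, r) f(r), \qquad \theta \in (-\Lambda_{\max}, 0).
\]
For $t \in (0, \delta)$, we get
\[
(E F f)(t) = \sum_{r \in [0, \delta)} \sum_{j=1}^N D_j G_{A^+}(x + t - \Lambda_j, r) f(r).
\]
A nonzero term requires $x + t - r \in \Gamma_+$, which forces $r = t$ by the choice of $\delta$. Moreover, $G_{A^+}(x + t - \Lambda_j, t) = G_a(x - \Lambda_j, 0)$ by the definition of $A^+$. Thus $EF$ is the multiplication by $Y$.

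After extension by zero, $E$, $F$ and $\Phi_\pm$ belong to the algebra $\mathcal W$ of $J = (-\Lambda_{\max}, \delta)$. Hence
\[
2^{-n} \sum_{\sigma \in \{+, -\}^n} \sigma_1 \dotsm \sigma_n\, \tau(\Phi_{\sigma_n} \dotsm \Phi_{\sigma_1}) = \tau((FE)^n) = \tau((EF)^n) = \delta \tr Y^n.
\]
By Lemma \ref{LemmTrace}, one of these products $\Phi$ satisfies $\rho(\Phi) \geq \delta \abs{\tr Y^n} / (d \abs{J})$. Since $\limsup_n \abs{\tr Y^n}^{1/n} = \rho(Y) > 1$, we can choose $n$ such that $\rho(\Phi) > 1$. Finally, $\Phi$ is the monodromy operator of the $nx$-periodic signal obtained by concatenating $A^{\sigma_1}, \dotsc, A^{\sigma_n}$.
\end{proof}

\subsection{A closed stability criterion}

For a constant tuple $B$, Henry's theorem \cite{Henry, HVL} states that $\lambda(\Lambda, B)$ is the supremum of the real parts of the zeros of $\det(\id - \sum_j e^{-s\Lambda_j} B_j)$. We now give its counterpart for switched equations.

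Let $q \geq 1$ be an integer and $a \colon \Gamma / q\Gamma \to \fB$, which we also view as a configuration. Its \emph{lift} is the tuple $\mathbf a$ of matrices acting on functions $v$ from the finite group $\Gamma / q\Gamma$ to $\C^d$ by
\[
(\mathbf a_j v)(y) = a_j(y) v(y - \Lambda_j).
\]
By \eqref{Paths}, $(G_{\mathbf a}(x, 0) v)(y) = G_a(y, y - x) v(y - x)$. Hence \eqref{LambdaGamma}, applied to the autonomous equation with coefficients $\mathbf a$, gives
\begin{equation}
\label{Lift}
\lambda(\Lambda, \mathbf a) = \limsup_{x \to +\infty} \frac1x \ln \max_{y \in \Gamma} \abs{G_a(y, y - x)} \leq \lambda(\Lambda, \fB).
\end{equation}

\begin{theorem}
\label{TheoClosed}
The exponent $\lambda(\Lambda, \fB)$ is the supremum of $\lambda(\Lambda, \mathbf a)$ over all lifts. Equivalently,
\[
\lambda(\Lambda, \fB) = \sup\Big\{\operatorname{Re} s \ \Big|\ \det\Big(\id - \sum_{j=1}^N e^{-s\Lambda_j} \mathbf a_j\Big) = 0,\ q \geq 1,\ a \colon \Gamma / q\Gamma \to \fB\Big\}.
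\]
\end{theorem}

\begin{proof}
By \eqref{Lift} and rescaling, it suffices to find a lift with a positive exponent when $\lambda(\Lambda, \fB) > 0$. If $B^0$ is not suitable, take $Y \in \cY_x$ with $\rho(Y) > 1$.

Sending the elements of a basis of the free abelian group $\Gamma$ to nearby rational numbers, we obtain a homomorphism $\pi \colon \Gamma \to \mathbb Q$ for which $L = (\pi(\Lambda_j))_j$ is as close to $\Lambda$ as we wish. Since $\abs{\pi(y) - y} \leq y \max_j \abs{L_j / \Lambda_j - 1}$ on $\Gamma_+$, we may assume that $L$ is positive, that $\pi$ is increasing on $\Gamma_+ \cap [0, x]$, and that $\pi(y) > \pi(x)$ for $y \in \Gamma_+ \cap (x, +\infty)$. Multiplying $\pi$ by a positive integer, we make it integer valued and keep these three properties. The words of total length $x$ for the delays $\Lambda$ are exactly those of total length $\pi(x)$ for the delays $L$. Transporting the configuration by $\pi$ in \eqref{Paths}, we see that $Y$ belongs to the set $\cY_{\pi(x)}$ associated with $L$. Therefore $\lambda(L, \fB) > 0$.

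For the integer delays $L$, the equation decouples along the cosets of $\Z$ into the recurrences $v(m) = \sum_j b_j(m) v(m - L_j)$ with $b \colon \Z \to \fB$. Thus $e^{\lambda(L, \fB)}$ is the joint spectral radius of their companion matrices. By Theorem \ref{TheoST}, some $q$-periodic sequence $b$ has an exponentially growing solution. After a shift of $b$, its fundamental matrix $G^L_b(m, 0)$ then grows exponentially along a subsequence. The configuration $a = b \circ \pi$ is $q\Gamma$-periodic, and \eqref{Paths} gives
\[
G^L_b(m, 0) = \sum_{y \in \Gamma_+,\ \pi(y) = m} G_a(y, 0).
\]
In this sum $cm \leq y \leq Cm$, and there are at most $C(1 + m)^N$ terms. By \eqref{Lift}, $\lambda(\Lambda, \mathbf a) > 0$.
\end{proof}

\begin{corollary}
\label{CoroHS}
Assume that $\Lambda_1, \dotsc, \Lambda_N$ are rationally independent, and let $\varrho(\fB)$ be given by \eqref{IntroClosed}. The following statements are equivalent:
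\begin{enumerate}
\item[(i)] $\varrho(\fB) < 1$;
\item[(ii)] $\lambda(\Lambda, \fB) < 0$;
\item[(iii)] $\lambda(L, \fB) < 0$ for every $L \in (0, +\infty)^N$.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence of (ii) and (iii) is proved in \cite[Section 3.3.3]{CMS}. Here $\Gamma / q\Gamma = (\Z / q\Z)^N$, so the lifts are the tuples in \eqref{IntroClosed}. Replacing $\fB$ by $c\fB$ multiplies $\varrho(\fB)$ by $c$ and $\gamma(\sum_j n_j \Lambda_j)$ by $c^{n_1 + \dotsb + n_N}$. If (i) holds, choose $c > 1$ with $c\varrho(\fB) < 1$. By the Hale--Silkowski criterion, all the lifts of $c\fB$ have negative exponents. Theorem \ref{TheoClosed} gives $\lambda(\Lambda, c\fB) \leq 0$, whence $\lambda(\Lambda, \fB) \leq -\ln c / \Lambda_{\max} < 0$. If (ii) holds, then $\lambda(\Lambda, c\fB) < 0$ for some $c > 1$. By \eqref{Lift} and the Hale--Silkowski criterion, $\varrho(\fB) \leq 1/c$.
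\end{proof}

For rationally independent delays, the quantity $\mu_{\mathrm{HS}}(\Lambda, \fB)$ of \cite{CMS} is also positively homogeneous in $\fB$ and smaller than $1$ exactly under (ii). It is therefore equal to $\varrho(\fB)$.

\subsection{Growth, continuity and computation of the exponent}

The constant obtained from Burnside's theorem may blow up as $\fB$ varies. The following lemma provides uniform constants.

\begin{lemma}
\label{LemmGap}
Let $K$ be a strictly causal kernel, $S = \diag(s_1, \dotsc, s_d)$ with $s_1 \geq \dotsb \geq s_d > 0$, and $\alpha, \beta \geq 1$. If $\norm{K} \leq \alpha$ and $\norm{S (\id - K)^{-1} S^{-1}} \leq \beta$, then
\[
\norm{(\id - K)^{-1}} \leq 4\beta (4\alpha\beta)^{d-1}.
\]
\end{lemma}

\begin{proof}
Let $g = 4\alpha\beta$. Split $\{1, \dotsc, d\}$ into consecutive blocks by cutting between $i$ and $i + 1$ whenever $s_i / s_{i+1} > g$. Write $K = U + L$, with $U$ block upper triangular and $L$ strictly block lower triangular. Let $S'$ be a positive diagonal matrix with $s'_i / s'_{i+1} = \min(g, s_i / s_{i+1})$.

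Conjugation by $S$ multiplies the $(i, k)$ entry by $s_i / s_k$. Hence $\norm{S L S^{-1}} \leq \alpha / g$, and likewise $\norm{S' L S'^{-1}} \leq \alpha / g$. By \eqref{Neumann}, $\norm{S (\id - U)^{-1} S^{-1}} \leq 2\beta$. The kernel $(\id - U)^{-1}$ is block upper triangular, and $s'_i / s'_k \leq s_i / s_k$ at all block upper triangular positions, so that $\norm{S' (\id - U)^{-1} S'^{-1}} \leq 2\beta$. By \eqref{Neumann} again, $\norm{S' (\id - K)^{-1} S'^{-1}} \leq 4\beta$. We conclude by noting that $s'_1 / s'_d \leq g^{d-1}$.
\end{proof}

Since $\lambda(\Lambda, \fB)$ may be $-\infty$, we set $\lambda^M(\fB) = \max(\lambda(\Lambda, \fB), -M)$.

\begin{theorem}
\label{TheoQuant}
There is an integer $\kappa = \kappa(d, \Lambda)$ and, for every $M \geq 1$, a constant $C = C(d, \Lambda, M)$ such that the following assertions hold for all nonempty sets $\fB, \fB'$ contained in $\{B \mid \abs{B} \leq M\}$:
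\begin{enumerate}
\item[(i)] $\gamma(x) \leq C (1 + x)^\kappa e^{\lambda^M(\fB) x}$ for every $x \in \Gamma_+$;
\item[(ii)] $\abs{\lambda^M(\fB) - \lambda^M(\fB')} \leq C\, d_H(\fB, \fB')^{1/\kappa}$;
\item[(iii)] if $T \geq 2\Lambda_{\max} + 2$ and $\gamma_T = \max\{\gamma(x) \mid x \in \Gamma_+ \cap (T - \Lambda_{\max}, T]\}$, then
\[
\abs{\lambda^M(\fB) - \max\Big(\frac{\ln \gamma_T}{T}, -M\Big)} \leq C\, \frac{\ln T}{T}.
\]
\end{enumerate}
For rationally independent delays, one can take $\kappa = d(d + 2N)$.
\end{theorem}

\begin{proof}
All constants in this proof depend only on $d$, $\Lambda$ and $M$. Since $\norm{T_a} \leq NM$, rescaling shows that $\lambda(\Lambda, \fB) \leq \ln(2NM) / \Lambda_{\min}$, so $\lambda^M$ is bounded. Let $\eps \in (0, 1]$ and rescale by $s = \lambda^M(\fB) + \eps$. The new set is bounded by a constant and its exponent is at most $-\eps$. We claim that, for the new set,
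\begin{equation}
\label{Resolvent}
\norm{G_a} \leq C \eps^{-\kappa} \qquad \text{for every configuration } a.
\end{equation}

We first estimate $G_{B^0}$. By \cite[Section 3.2]{CMS}, there are rationally independent $\ell_1, \dotsc, \ell_h > 0$ and vectors $m_j \in \N^h$ such that $\Lambda_j = \ell \cdot m_j$. Let $H(z) = \id - \sum_j z^{m_j} B^0_j$ for $z \in \C^h$. The series $\sum_{m \in \N^h} G_{B^0}(\ell \cdot m, 0) z^m$ converges on the polydisc $\{\abs{z_i} < e^{\eps \ell_i}\}$ and is the inverse of $H(z)$ there. Thus $f = \det H$ has no zero in this polydisc. Moreover, $f(0) = 1$ and $\deg f \leq n_0 = d \max_j \abs{m_j}_1$. If $\abs{z_i} \leq e^{\eps \ell_i / 2}$ for all $i$, the polynomial $\zeta \mapsto f(\zeta z)$ has no root in $\{\abs{\zeta} < e^{\eps \ell_{\min} / 2}\}$. Factoring it, we get $\abs{f(z)} \geq (1 - e^{-\eps \ell_{\min} / 2})^{n_0}$. Cramer's rule and Cauchy's estimates give $\abs{G_{B^0}(x, 0)} \leq C \eps^{-n_0} e^{-\eps x / 2}$. By \eqref{Count},
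\[
\norm{G_{B^0}} + \norm{K_a} \leq C \eps^{-n_0 - N}.
\]

By Lemma \ref{LemmSemigroup}, $\mathcal S = \{\id\} \cup \bigcup_x e^{\eps x / 2} \conv \cY_x$ is a semigroup, and it is bounded by \eqref{LambdaGamma}. Its elements are contractions for the norm $n(v) = \sup_{Y \in \mathcal S} \abs{Y v}_2$. By John's ellipsoid theorem, there is a positive definite Hermitian matrix $S$ with $\abs{S v}_2 \leq n(v) \leq 2d \abs{S v}_2$. After a unitary change of basis, which alters $\abs{\cdot}$ by a factor depending only on $d$, the matrix $S$ is diagonal with nonincreasing entries. Then $\abs{S Y S^{-1}} \leq C e^{-\eps x / 2}$ for $Y \in \cY_x$, so that $\norm{S R_a S^{-1}} \leq C \eps^{-N}$. Lemma \ref{LemmGap} and the identity $G_a = G_{B^0} R_a$ now give \eqref{Resolvent} with $\kappa = d(n_0 + 2N)$. For rationally independent delays we may take $\ell = \Lambda$, so that $n_0 = d$.

Assertion (i) follows from \eqref{Resolvent} with $\eps = 1 / (1 + x)$. To prove (ii), let $\eta > d_H(\fB, \fB')$. For every configuration $a'$ of $\fB'$ there is a configuration $a$ of $\fB$ with $\norm{T_a - T_{a'}} \leq C \eta$ after rescaling. By \eqref{Neumann} and \eqref{Resolvent}, $\lambda(\Lambda, \fB') \leq \lambda^M(\fB) + \eps$ as soon as $C \eta \leq \eps^\kappa$. This gives (ii) for small $\eta$ by symmetry, and (ii) is trivial otherwise.

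Let $\lambda_T = \max(T^{-1} \ln \gamma_T, -M)$. By (i), $\lambda_T \leq \lambda^M(\fB) + C \ln T / T$. For $x > T$, we split each path from $0$ to $x$ in \eqref{Paths} at its last point in $[0, T]$ and obtain
\[
\gamma(x) \leq C T^N \gamma_T \max\{\gamma(x') \mid x - T - \Lambda_{\max} \leq x' < x - T\}.
\]
If $s$ satisfies $C T^N \gamma_T \leq e^{sT - \abs{s} \Lambda_{\max}}$, an induction shows that $e^{-sx} \gamma(x)$ is bounded, whence $\lambda(\Lambda, \fB) \leq s$. As $\lambda_T$ is bounded and $T \geq 2\Lambda_{\max} + 2$, this applies to $s = \lambda_T + C' \ln T / T$ for a large enough constant $C'$. This proves (iii).
\end{proof}

\begin{remark}
The constants above are effective once $\ell$ and the $m_j$ are given. If $\fB$ is finite, $\gamma_T$ is the maximum of finitely many explicit numbers. Assertion (iii) is then an algorithm that computes $e^{\lambda(\Lambda, \fB)}$ to any prescribed accuracy, and that determines the sign of $\lambda(\Lambda, \fB)$ in finite time whenever this exponent is not zero.
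\end{remark}

\section{Equations with distributed delays}
\label{SecDistr}

Let $N' \geq N$ and $b \in \R$. Let $k_{N+1}, \dotsc, k_{N'} \colon [0, +\infty) \to \C$ be continuous almost everywhere and such that $\abs{k_j(\theta)} \leq C e^{-b\theta}$. The nonempty bounded set $\fB$ is now contained in $\mathcal M_d(\C)^{N'}$, and we consider
\begin{equation}
\label{Distr}
u(t) = \sum_{j=1}^N A_j(t) u(t - \Lambda_j) + \sum_{j=N+1}^{N'} A_j(t) \int_0^{+\infty} k_j(\theta) u(t - \theta)\, d\theta + f(t).
\end{equation}
We write it as $u = \cT_A u + f$, with $\cT_A = \cT_A^\circ + \cT_A^c$ corresponding to the two sums. These operators act on locally square integrable functions whose support is bounded from below. The operator $\cG_A = (\id - \cT_A)^{-1}$ is well defined and causal, since its Neumann series converges in $e^{st} L^2$ for large $s$. The same holds for the other Neumann series used below.

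With $I_n = [n, n + 1)$, we define for causal operators the submultiplicative norms
\[
\norm{\cK}_s = \sum_{m \geq 0} e^{-sm} \sup_{n \in \Z} \norm{\chi_{I_{n+m}} \cK \chi_{I_n}}_{L^2 \to L^2}.
\]

\begin{definition}
The \emph{growth bound} of \eqref{Distr} for a class $\mathcal A$ of signals is
\[
\omega(\mathcal A) = \inf\Big\{s > -b \ \Big|\ \sup_{A \in \mathcal A} \norm{\cG_A}_s < \infty\Big\}.
\]
We write $\omega(\fB)$ for the class of all signals and $\omega(A)$ for a single signal.
\end{definition}

\begin{theorem}
\label{TheoDistr}
One has $\omega(\fB) = \sup_{A \in \Per(\fB)} \omega(A)$.
\end{theorem}

The rest of the section is the proof of this theorem. Conjugation by $e^{-st}$ preserves the form of \eqref{Distr}, replaces $b$ by $b + s$, and subtracts $s$ from the growth bounds. We may thus assume that, for some $\eps > 0$,
\begin{equation}
\label{Standing}
b > 2\eps \qquad \text{and} \qquad \norm{\cG_A}_{-2\eps} < \infty \quad \text{for every } A \in \Per(\fB),
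\end{equation}
and we must show that $\norm{\cG_A}_s$ is bounded uniformly over all signals for each $s > 0$.

\subsection{The difference part and finite families of signals}

Let $\fB^\circ$ be the projection of $\fB$ on its first $N$ components.

\begin{lemma}
\label{LemmFinite}
Under \eqref{Standing}, the following assertions hold.
\begin{enumerate}
\item[(i)] $\lambda(\Lambda, \fB^\circ) \leq -\eps$.
\item[(ii)] Let $\mathcal F$ be a finite set of $\fB$-valued step functions on $[0, P)$. Then $\norm{\chi_{I'} \cG_A \chi_I}_{L^2 \to L^2}$ is bounded uniformly over all unit intervals $I, I'$ and all signals $A$ that are concatenations of elements of $\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X = L^2((-\infty, 0), e^{2\eps t} dt)$. Denote by $U_A(t)$ the evolution operator from time $0$ to time $t$ of \eqref{Distr}, with $f = 0$, on this space of histories. Denote by $U_A^\circ(t)$ that of the equation $u = \cT_A^\circ u$. As $b > \eps$, the map $u \mapsto (k_j \ast u)|_{(0, t)}$ is Hilbert--Schmidt from $L^2((-\infty, t), e^{2\eps r} dr)$ to $L^2(0, t)$. By variation of constants, $U_A(t) - U_A^\circ(t)$ is compact.

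An initial history $u_0$ acts on positive times as a forcing term whose norm in $L^2(I_n)$ is at most $C e^{-bn} \norm{u_0}_X$. If $A \in \Per(\fB)$ has period $P$, then \eqref{Standing} gives $\norm{U_A(t)} \leq C_A e^{-\eps t}$, so that
\begin{equation}
\label{PerBound}
\rho(U_A(P)) \leq e^{-\eps P}.
\end{equation}
Let $\Phi$ be the monodromy operator of $u = \cT_A^\circ u$ on $L^2(-\Lambda_{\max}, 0)$. Then $\Phi^n$ is obtained from $U_A^\circ(nP)$ by extension by zero and restriction. By Lemma \ref{LemmTrace},
\[
\norm{\Phi^n} = \norm{\Phi^n}_e \leq C \norm{U_A^\circ(nP)}_e = C \norm{U_A(nP)}_e \leq C_A' e^{-\eps nP}.
\]
Every element of $\Per(\fB^\circ)$ is the projection of an element of $\Per(\fB)$, so (i) follows from Theorem \ref{TheoBW}.

By (i), $\norm{U_A(t)}_e \leq \norm{U_A^\circ(t)} \leq C e^{-\eps t / 2}$ for all signals. Together with \eqref{PerBound} and Theorem \ref{TheoST}, this shows that the finite set $\{U_A(P) \mid A \in \mathcal F\}$ has joint spectral radius less than $1$. The evolution operators of all concatenations are therefore uniformly bounded. A forcing term supported in $I$ produces a state of norm at most $C \norm{f}$ at the end of $I$, and (ii) follows.
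\end{proof}

Fix $B^0 \in \fB$. As in \eqref{KR}, let $\cK_A = (\cT_A - \cT_{B^0}) \cG_{B^0}$ and $\cR_A = (\id - \cK_A)^{-1}$, so that
\[
\cG_A = \cG_{B^0} \cR_A, \qquad \cR_A = (\id - \cT_{B^0}) \cG_A.
\]

\begin{lemma}
\label{LemmKernel}
One has $(\cK_A u)(t) = (\nu_{A(t) - B^0} \ast u)(t)$, where the measure
\[
\nu_D = \sum_{x \in \Gamma_+^\ast} g_D(x) \delta_x + h_D(\theta)\, d\theta
\]
depends linearly on $D$, the density $h_D$ is continuous almost everywhere, and both $\abs{g_D(x)}$ and $\abs{h_D(x)}$ are at most $C \abs{D} e^{-\eps x / 2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{LemmFinite}(i), $(\id - \cT_{B^0}^\circ)^{-1}$ is the convolution with a measure $m$ carried by $\Gamma_+$ such that $\int e^{\eps x / 2} d\abs{m}(x) < \infty$. The function $\varphi = \cT_{B^0}^c m$ is continuous almost everywhere and $O(e^{-\eps\theta / 2})$. Let $\psi = \cG_{B^0} \varphi$, so that $\cG_{B^0}$ is the convolution with $m + \psi\, d\theta$. By \eqref{Standing}, $\norm{\psi}_{L^2(I_n)} \leq C e^{-\eps n / 2}$. Hence $\cT_{B^0}^c \psi$ is continuous and $O(e^{-\eps\theta / 2})$. Since $\psi = m \ast (\varphi + \cT_{B^0}^c \psi)$, the function $\psi$ is continuous almost everywhere and $O(e^{-\eps\theta / 2})$. It remains to take $\nu_D = \cT_D(m + \psi\, d\theta)$.
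\end{proof}

Let $\Omega$ be the set of points of $(0, +\infty) \setminus \Gamma_+$ at which all the $h_D$ are continuous. It has full measure, by linearity in $D$. We call \emph{letters} the matrices $g_D(x)$ with $x \in \Gamma_+^\ast$ and $h_D(x)$ with $x \in \Omega$, where $D \in \fB - B^0$. In a Burnside basis of the algebra generated by the letters, $\cK_A$ and $\cR_A$ are block triangular. Since $\norm{\cK_A}_0 \leq C$, formula \eqref{Triang} reduces the theorem to the bound
\begin{equation}
\label{Goal}
\sup_A \big\|\cR_A^{(i)}\big\|_s < \infty \qquad \text{for every } s > 0 \text{ and every diagonal position } i.
\end{equation}
From now on we fix $i$ and omit it: $\cK_A$, $\cR_A$, $g_D$ and $h_D$ denote diagonal blocks.

Write $\cK_A = \cK_A^\circ + \cK_A^c$ according to the atoms and the density. The operator $\cR_A^\circ = (\id - \cK_A^\circ)^{-1}$ is a block of $(\id - \cT_{B^0}^\circ)(\id - \cT_A^\circ)^{-1}$. By Lemma \ref{LemmFinite}(i) and \eqref{LambdaGamma},
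\begin{equation}
\label{AtomicBound}
\sup_A \norm{\cR_A^\circ}_0 < \infty.
\end{equation}
This proves \eqref{Goal} if all the letters $h_D(x)$ vanish in the block. We assume henceforth that they do not. The products of letters with at least one factor $h_D(x)$ then span a nonzero ideal of a full matrix algebra, hence the whole algebra. We fix a finite list of such products that spans it, and call them \emph{connectors}.

\subsection{Closing the loop}

The next lemma replaces Lemma \ref{LemmSemigroup}, with short intervals in the place of single instants.

\begin{lemma}
\label{LemmJunction}
Let $J_0, \dotsc, J_n$ be disjoint intervals in increasing order, and let $\widetilde A$ be a signal equal to $B^0$ on each of them. For $l = 1, \dotsc, n$, let $A^l$ be a measurable $\fB$-valued function on $J_l$, and set
\[
\cK_l = \chi_{J_l} \cK_{A^l}, \qquad \cV_l = (\id - \cK_l \chi_{J_l})^{-1}, \qquad Z_l = \cV_l \cK_l \cR_{\widetilde A} \chi_{J_{l-1}}.
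\]
For $S \subset \{1, \dotsc, n\}$, let $A^S$ be equal to $A^l$ on $J_l$ for $l \in S$ and to $\widetilde A$ elsewhere. Then
\[
Z_n \dotsm Z_1 = \sum_S (-1)^{n - \# S} \chi_{J_n} \cR_{A^S} \chi_{J_0}.
\]
\end{lemma}

\begin{proof}
We have $\cK_{A^S} = \cK_{\widetilde A} + \sum_{l \in S} \cK_l$. Expanding $\cR_{A^S}$ in a Neumann series, we see that the alternating sum retains exactly the products in which every $\cK_l$ occurs. By causality, such a product vanishes unless the indices $l$ are nondecreasing from right to left. Hence the right-hand side is $\chi_{J_n} \cR_{\widetilde A} Q_n \dotsm Q_1 \chi_{J_0}$, with $Q_l = \sum_{k \geq 1} (\cK_l \cR_{\widetilde A})^k$. Since $\chi_{J_l} \cK_{\widetilde A} = 0$, we have $\chi_{J_l} \cR_{\widetilde A} = \chi_{J_l}$. By causality, $\cK_l \cR_{\widetilde A} \chi_{J_l} = \cK_l \chi_{J_l}$. Thus $Q_l = \cV_l \cK_l \cR_{\widetilde A}$, and the formula follows.
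\end{proof}

If $J_l$ has length $\delta < \Lambda_{\min}$, the operator $\cK_l \chi_{J_l}$ involves no atom and has a bounded integral kernel. Hence
\begin{equation}
\label{VSmall}
\cV_l = \id + O(\delta) \quad \text{on } L^1(J_l) \text{ and on } L^\infty(J_l), \text{ uniformly in } A^l.
\end{equation}

\begin{proposition}
\label{PropLoop}
For every small enough $\delta > 0$ there is $C > 0$ such that
\[
\norm{\chi_{J'} \cR_A \chi_J}_{L^\infty \to L^1} \leq C
\]
for all signals $A$ and all disjoint intervals $J, J'$ of length $\delta$.
\end{proposition}

\begin{proof}
On a bounded interval, every signal is a limit in measure of $\fB$-valued step functions, and the corresponding operators $\cR$ converge strongly in $L^2$. We may thus assume that $A$ is a step function and, by causality, that $J$ precedes $J'$. The constants below, and the terms $o(1)$ as $\delta \to 0$, do not depend on $A$, $J$ and $J'$.

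\emph{Step 1: a matrix that detects the norm.} Let $\widetilde A$ be equal to $A$ between $J$ and $J'$ and to $B^0$ elsewhere. Set
\[
\mathcal X = \chi_{J'} \cK_A \cR_{\widetilde A} \chi_J, \qquad \beta = \norm{\mathcal X}_{L^\infty \to L^1}.
\]
The expansion used in Lemma \ref{LemmJunction} gives
\[
\chi_{J'} \cR_A \chi_J = (\id - \chi_{J'} \cK_A \chi_{J'})^{-1} \mathcal X (\id - \chi_J \cK_A \chi_J)^{-1}.
\]
By \eqref{VSmall}, it suffices to bound $\beta$, which we may assume to be positive. The unit ball of $L^\infty$ is contained, up to a factor depending on $d$, in the $L^2$-closed absolutely convex hull of the functions $\chi_E e_k$, where $E$ is a finite union of intervals. There are therefore such sets $E \subset J$ and $E' \subset J'$ for which the matrix
\[
Y = \int_{E'} \mathcal X (\chi_E \id)(t)\, dt
\]
satisfies $\abs{Y} \geq c\beta$. Consequently, some connector $\mathsf w = \mathsf w_m \dotsm \mathsf w_2$ satisfies $\abs{\tr(\mathsf w Y)} \geq c\beta$. Here each letter $\mathsf w_l$ is $g_{D^l}(x_l)$ or $h_{D^l}(x_l)$. Let $p \geq 1$ be the number of letters of the second kind.

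\emph{Step 2: a periodic construction.} Let $J_0 = J$, $J_1 = J'$, and $J_l = J_{l-1} + x_l$ for $2 \leq l \leq m$. These intervals are disjoint for small $\delta$. Define $P$ by $J_m = J_0 + P$. Let $A^1 = A$ on $E'$, let $A^l = B^0 + D^l$ on $J_l$ for $2 \leq l < m$, and let $A^m = B^0 + D^m$ on $E + P$. On the rest of $J_1$ and $J_m$, these functions are set equal to $B^0$. We extend the intervals $J_l$, the functions $A^l$, and the restriction of $\widetilde A$ to $[\inf J_0, \inf J_m)$ with period $P$.

Identify all the intervals $J_l$ with $(0, \delta)$ and let $Z = Z_m \dotsm Z_1$. By Lemma \ref{LemmJunction}, $Z^n$ is a signed sum of $2^{mn}$ operators $\chi_{J_{mn}} \cR_{A^S} \chi_{J_0}$. All the signals $A^S$ are concatenations of the same $2^m$ step functions. By Lemma \ref{LemmFinite}(ii) and $\norm{\cT_{B^0}}_0 < \infty$, these operators are bounded on $L^2$ independently of $n$ and $S$. Therefore
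\begin{equation}
\label{Upper}
\rho(Z) \leq 2^m \qquad \text{on } L^2(0, \delta).
\end{equation}

\emph{Step 3: approximation of $Z$ by an operator of finite rank.} We have $Z_1 = \cV_1 \chi_{E'} \mathcal X$. Since $\widetilde A = B^0$ on $[\inf J_1, \sup J_m]$, we have $Z_l = \cV_l \cK_l \chi_{J_{l-1}}$ for $2 \leq l \leq m$. For small $\delta$, the operator $\chi_{J_l} \cK_{B^0 + D^l} \chi_{J_{l-1}}$ has the following form.
\begin{itemize}
\item If $\mathsf w_l = g_{D^l}(x_l)$, it is $\mathsf w_l + O(\delta)$ on $L^1$ and on $L^\infty$.
\item If $\mathsf w_l = h_{D^l}(x_l)$, it is an integral operator whose kernel is $\mathsf w_l + o(1)$ uniformly, because $x_l \in \Omega$. With $\Pi$ the averaging operator on $(0, \delta)$, it is thus $\delta (\mathsf w_l \Pi + o(1))$ on $L^1$ and on $L^\infty$, and $\delta \mathsf w_l \Pi + o(1)$ from $L^1$ to $L^\infty$.
\end{itemize}
We use one letter of the second kind to pass from $L^1$ to $L^\infty$. Together with \eqref{VSmall}, this gives, on $L^\infty(0, \delta)$,
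\[
Z = \delta^{p-1} \beta\, (Z^0 + \mathcal E), \qquad Z^0 f = \beta^{-1} \chi_E\, \mathsf w \int_{E'} \mathcal X f, \qquad \norm{\mathcal E} = o(1).
\]
It also shows that $Z$ maps $L^2$ to $L^\infty$, so that \eqref{Upper} holds on $L^\infty$ as well.

\emph{Step 4: conclusion.} The operator $Z^0$ has rank at most $d$ and norm at most $C$. Its nonzero eigenvalues are those of $\beta^{-1} \mathsf w Y$, so $\rho(Z^0) \geq c_0$ for a constant $c_0 > 0$. There is a circle $\abs{z} = r$, with $c_0 / 2 \leq r < c_0$, at distance at least $c_0 / (4d + 4)$ from the spectrum of $Z^0$. By the Cayley--Hamilton theorem, $Z^0$ is annihilated by a monic polynomial of degree at most $d + 1$ whose roots are $0$ and eigenvalues of $Z^0$. Its resolvent is therefore bounded by a constant on this circle.

For small $\delta$, the circle lies in the resolvent set of $Z^0 + t\mathcal E$ for all $t \in [0, 1]$. The Riesz projection associated with its exterior is continuous in $t$ and nonzero at $t = 0$, hence nonzero at $t = 1$. Thus $\rho(Z^0 + \mathcal E) \geq c_0 / 2$, and \eqref{Upper} gives $\beta \leq 2^{m+1} \delta^{1-p} / c_0$. Since there are finitely many connectors, the proposition is proved.
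\end{proof}

\begin{proof}[End of the proof of Theorem \ref{TheoDistr}]
Choose a small $\delta$ with $1 / \delta \in \N$ and tile $\R$ by intervals of length $\delta$. By Proposition \ref{PropLoop} and \eqref{VSmall}, $\norm{\chi_{I_{n'}} \cR_A \chi_{I_n}}_{L^\infty \to L^1} \leq C$ for all $n$, $n'$ and $A$. By Lemma \ref{LemmKernel}, $\chi_{I_{n'}} \cK_A^c \chi_{I_n}$ has norm at most $C e^{-\eps (n' - n) / 2}$ from $L^2$ to $L^\infty$ and from $L^1$ to $L^2$. Hence $\sup_A \norm{\cK_A^c \cR_A \cK_A^c}_s < \infty$ for every $s > 0$. The identity
\[
\cR_A = \cR_A^\circ + \cR_A^\circ \cK_A^c \cR_A^\circ + \cR_A^\circ (\cK_A^c \cR_A \cK_A^c) \cR_A^\circ
\]
and \eqref{AtomicBound} now give \eqref{Goal}.
\end{proof}

\section{Applications}
\label{SecAppl}

For each of the systems below, the maximal Lyapunov exponent is defined as in Section \ref{SecDiff}, with the norm of the relevant state space.

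\subsection{Transport and wave propagation on networks}

Consider the transport system
\begin{equation}
\label{Transport}
\partial_t u_i + \partial_x u_i = 0 \quad \text{on } (0, \Lambda_i), \qquad u_i(t, 0) = \sum_{j=1}^N m_{ij}(t) u_j(t, \Lambda_j),
\end{equation}
where $M(t) = (m_{ij}(t))$ belongs to a bounded set. By \cite[Section 4.3]{CMS}, for any bounded class of signals its exponent in $L^p$ is that of \eqref{Diff} with $A_j = M e_j e_j^{\mathrm T}$. By \cite[Section 5]{CMS}, the same is true of the wave equation on a network, in the setting of that paper, with dampings $\eta_q(t) \geq 0$ at exterior vertices. In this case the matrix $M$ is an affine function of the reflection coefficients $(1 - \eta_q) / (1 + \eta_q)$. Theorems \ref{TheoBW}, \ref{TheoClosed} and \ref{TheoQuant} thus give the following.

\begin{corollary}
For \eqref{Transport} with arbitrarily switching transmission conditions, and for the wave equation on a network with arbitrarily switching dampings, the maximal Lyapunov exponent is the supremum of the exponents of periodic step signals. It is given by the formula of Theorem \ref{TheoClosed} and satisfies the estimates of Theorem \ref{TheoQuant}.
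\end{corollary}

For the wave equation, the sign of this exponent was characterized in \cite{CMS}. The corollary determines its value, which is the best decay rate that can be guaranteed.

\subsection{Retarded and neutral systems}

Consider, in the state space $H^1((-\Lambda_{\max}, 0), \C^n)$, the system
\begin{equation}
\label{Neutral}
\dot x(t) = \sum_{j=1}^N F_j(t) \dot x(t - \Lambda_j) + H_0(t) x(t) + \sum_{j=1}^N H_j(t) x(t - \Lambda_j),
\end{equation}
where the tuple $(F(t), H(t))$ belongs to a nonempty bounded set.

\begin{theorem}
\label{TheoNeutral}
The maximal Lyapunov exponent of \eqref{Neutral} under arbitrary switching is the supremum of the exponents of periodic step signals.
\end{theorem}

\begin{proof}
Let $b > 0$ and $k(\theta) = e^{-b\theta}$. The system
\begin{align*}
x &= k \ast (v + bx) + f_1, \\
v &= \sum_{j=1}^N \big(F_j v(\cdot - \Lambda_j) + H_j x(\cdot - \Lambda_j)\big) + H_0\, k \ast (v + bx) + f_2
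\end{align*}
has the form \eqref{Distr}, with $u = (x, v)$ and coefficients that are affine in $(F, H)$. Let $\omega$ denote its growth bound and $\lambda$ the exponent of \eqref{Neutral}.

If $x$ solves \eqref{Neutral}, then $\chi_{[0, +\infty)} (x, \dot x)$ solves this system with $f_1(t) = e^{-bt} x(0)$ for $t \geq 0$, and with $f_2$ equal to $H_0 f_1$ plus a term supported in $[0, \Lambda_{\max}]$ and controlled by the initial condition. Hence $\lambda \leq \omega$ under arbitrary switching.

Conversely, let $f$ be supported in $I_n$. For $t > n + 1$, the first equation gives $\dot x = v$. From time $n + 1 + \Lambda_{\max}$ on, $x$ therefore solves \eqref{Neutral}, with an initial state of norm at most $C \norm{f}$. Hence $\omega \leq \max(\lambda, -b)$ for each periodic signal. We conclude by applying Theorem \ref{TheoDistr} and letting $b \to +\infty$.
\end{proof}

\subsection{Hyperbolic systems with in-domain coupling}

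Consider, in the state space $L^2((0, 1), \C^n)$, the system
\begin{equation}
\label{Hyp}
\partial_t w + V \partial_x w = Q(x) w, \qquad w_{\mathrm{in}}(t) = M(t) w_{\mathrm{out}}(t).
\end{equation}
Here $V = \diag(v_1, \dotsc, v_n)$ has nonzero real entries, $w_{\mathrm{in}}$ and $w_{\mathrm{out}}$ are the vectors of incoming and outgoing boundary traces, and $M(t)$ belongs to a nonempty bounded set. We assume that $Q = (q_{ik})$ is continuous on $[0, 1]$ and that $q_{ik} = 0$ whenever $i \neq k$ and $v_i = v_k$. After normalizing the lengths of the edges, this covers every finite network that carries a strictly hyperbolic system with constant nonzero speeds on each edge, such as networks of lossy transmission lines. Solutions are understood along characteristics. As usual \cite{BC}, on bounded time intervals the state and the $L^2$ norms of its traces at any fixed $x$ are controlled by the initial state, uniformly in $M$.

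\begin{theorem}
\label{TheoHyp}
The maximal Lyapunov exponent of \eqref{Hyp} under arbitrary switching is the supremum of the exponents of periodic step signals.
\end{theorem}

\begin{proof}
Multiplying $w_i$ by $\exp(-\int_0^x q_{ii} / v_i)$ removes the diagonal of $Q$ and multiplies $M$ by fixed diagonal matrices. We may thus assume that $q_{ik} = 0$ whenever $v_i = v_k$. Fix $b > 0$ and cut $(0, 1)$ into cells of length $\eta$.

Consider one cell with prescribed incoming traces $u_i(t)$, all functions being extended by zero for $t < 0$. Let $\tau_i(x) \leq c\eta$ be the time taken by the $i$-th characteristic to go from its entry point to $x$. Integration along characteristics gives $w = w^{\mathrm{free}} + w^{\mathrm{in}} + \mathcal Q w$. Here $w^{\mathrm{free}}$ is the free transport of the initial state, which vanishes for $t > c\eta$, and
\[
w^{\mathrm{in}}_i(t, x) = u_i(t - \tau_i(x)), \qquad (\mathcal Q w)_i(t, x) = \int_0^{\tau_i(x)} (Q w)_i(t - \sigma, x - v_i \sigma)\, d\sigma.
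\]
In the spaces $L^\infty$ and $L^\infty_x L^2_t$ with the weight $e^{bt}$, the norm of $\mathcal Q$ is at most $C \eta e^{bc\eta}$. We choose $\eta$ such that this is at most $1/2$. Then $w = \sum_{l \geq 0} \mathcal Q^l (w^{\mathrm{free}} + w^{\mathrm{in}})$, and the contribution of the initial state decays like $e^{-bt}$.

In the term of $(\mathcal Q w^{\mathrm{in}})_i$ that contains $q_{ik}$, we substitute $\theta = \sigma + \tau_k(x - v_i \sigma)$, whose derivative is $1 - v_i / v_k \neq 0$. We find $\mathcal Q w^{\mathrm{in}}(\cdot, x) = \varphi(\cdot, x) \ast u$, where the matrix function $\varphi(\theta, x)$ is bounded, compactly supported, and continuous outside finitely many characteristic lines. By dominated convergence, $\mathcal Q$ preserves the last property. The kernel $\sum_{l \geq 0} \mathcal Q^l \varphi$ is therefore $O(e^{-b\theta})$ and, for each $x$, continuous in $\theta$ outside a countable set.

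Each incoming trace of a cell is either an outgoing trace of a neighboring cell or a component of $M(t) w_{\mathrm{out}}(t)$. The vector $u$ of all incoming traces thus satisfies an equation of the form \eqref{Distr}. Its delays are $\eta / \abs{v_i}$, its functions $k_j$ are the entries of the above kernels at the ends of the cells, and its coefficients are affine in $M(t)$. Let $\omega$ denote its growth bound and $\lambda$ the exponent of \eqref{Hyp}.

The forcing term satisfies $\norm{f}_{L^2(I_m)} \leq C e^{-bm} \norm{w(0)}$, and the representation of $w$ gives
\[
\norm{w(t)} \leq C e^{-bt} \norm{w(0)} + C \sum_{0 \leq m \leq t} e^{-b(t - m)} \norm{u}_{L^2(I_m)}.
\]
Hence $\lambda \leq \omega$ under arbitrary switching. Conversely, let $f$ be supported in $I_m$, and solve the equation in each cell with incoming traces $u = \cG_A f$ and zero state before time $m$. For $t > m + 1$, the traces match at the interfaces and the boundary condition holds. We thus get a solution of \eqref{Hyp} whose state at time $m + 1$ has norm at most $C \norm{f}$, and $u$ consists of its traces. Hence $\omega \leq \max(\lambda, -b)$ for each periodic signal. Since $b$ is arbitrary, Theorem \ref{TheoDistr} gives the conclusion.
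\end{proof}

\begin{thebibliography}{99}

\bibitem{AHB} S. Amin, F. M. Hante and A. M. Bayen, Exponential stability of switched linear hyperbolic initial-boundary value problems, \emph{IEEE Trans. Automat. Control} \textbf{57} (2012), 291--301.

\bibitem{AH} C. E. Avellar and J. K. Hale, On the zeros of exponential polynomials, \emph{J. Math. Anal. Appl.} \textbf{73} (1980), 434--452.

\bibitem{BFLP} L. Baratchart, S. Fueyo, G. Lebeau and J.-B. Pomet, Sufficient stability conditions for time-varying networks of telegrapher's equations or difference-delay equations, \emph{SIAM J. Math. Anal.} \textbf{53} (2021), 1831--1856.

\bibitem{BFP} L. Baratchart, S. Fueyo and J.-B. Pomet, Exponential stability of linear periodic difference-delay equations, arXiv:2201.12066.

\bibitem{BC} G. Bastin and J.-M. Coron, \emph{Stability and Boundary Stabilization of 1-D Hyperbolic Systems}, Birkh\"auser, 2016.

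\bibitem{BW} M. A. Berger and Y. Wang, Bounded semigroups of matrices, \emph{Linear Algebra Appl.} \textbf{166} (1992), 21--27.

\bibitem{BT} V. D. Blondel and J. N. Tsitsiklis, The boundedness of all products of a pair of matrices is undecidable, \emph{Systems Control Lett.} \textbf{41} (2000), 135--140.

\bibitem{Bochi} J. Bochi, Inequalities for numerical invariants of sets of matrices, \emph{Linear Algebra Appl.} \textbf{368} (2003), 71--81.

\bibitem{BM} T. Bousch and J. Mairesse, Asymptotic height optimization for topical IFS, Tetris heaps, and the finiteness conjecture, \emph{J. Amer. Math. Soc.} \textbf{15} (2002), 77--111.

\bibitem{CDHMS} Y. Chitour, J. Daafouz, I. Haidar, P. Mason and M. Sigalotti, A Berger--Wang formula for impulsive switched systems, arXiv:2507.02434.

\bibitem{CMS} Y. Chitour, G. Mazanti and M. Sigalotti, Stability of non-autonomous difference equations with applications to transport and wave propagation on networks, \emph{Netw. Heterog. Media} \textbf{11} (2016), 563--601; arXiv:1504.01116.

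\bibitem{CS} M. J. Colbrook and G. Stepaniants, Numerical linear algebra, explained: twenty problem resolutions, arXiv:2611.40370.

\bibitem{DZ} R. D\'ager and E. Zuazua, \emph{Wave Propagation, Observation and Control in 1-d Flexible Multi-structures}, Springer, 2006.

\bibitem{EW} J. Epperlein and F. Wirth, The joint spectral radius is pointwise H\"older continuous, arXiv:2311.18633.

\bibitem{Gurvits} L. Gurvits, Stability of discrete linear inclusion, \emph{Linear Algebra Appl.} \textbf{231} (1995), 47--85.

\bibitem{HVL} J. K. Hale and S. M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations}, Springer, 1993.

\bibitem{HS} F. M. Hante and M. Sigalotti, Converse Lyapunov theorems for switched systems in Banach and Hilbert spaces, \emph{SIAM J. Control Optim.} \textbf{49} (2011), 752--770.

\bibitem{Henry} D. Henry, Linear autonomous neutral functional differential equations, \emph{J. Differential Equations} \textbf{15} (1974), 106--128.

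\bibitem{Michiels} W. Michiels, T. Vyhl\'idal, P. Z\'itek, H. Nijmeijer and D. Henrion, Strong stability of neutral equations with an arbitrary delay dependency structure, \emph{SIAM J. Control Optim.} \textbf{48} (2009), 763--786.

\bibitem{Morris} I. D. Morris, The generalised Berger--Wang formula and the spectral radius of linear cocycles, \emph{J. Funct. Anal.} \textbf{262} (2012), 811--824.

\bibitem{MW} G. J. Murphy and T. T. West, Spectral radius formulae, \emph{Proc. Edinburgh Math. Soc.} \textbf{22} (1979), 271--275.

\bibitem{NH} P. H. A. Ngoc and N. D. Huy, Exponential stability of linear delay difference equations with continuous time, \emph{Vietnam J. Math.} \textbf{43} (2015), 195--205.

\bibitem{PGW} C. Prieur, A. Girard and E. Witrant, Stability of switched linear hyperbolic systems by Lyapunov techniques, \emph{IEEE Trans. Automat. Control} \textbf{59} (2014), 2196--2202.

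\bibitem{RR} H. Radjavi and P. Rosenthal, \emph{Simultaneous Triangularization}, Springer, 2000.

\bibitem{RS} P. Rosenthal and A. So{\l}tysiak, Formulas for the joint spectral radius of non-commuting Banach algebra elements, \emph{Proc. Amer. Math. Soc.} \textbf{123} (1995), 2705--2708.

\bibitem{ST} V. S. Shulman and Yu. V. Turovskii, Application of topological radicals to calculation of joint spectral radii, arXiv:0805.0209.

\end{thebibliography}

\end{document}
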